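\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Differential codimensions of arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an algebra over a field of characteristic zero on which a Lie algebra $L$ acts by derivations, and let $c_n(A)$ and $c_n^L(A)$ be its ordinary and differential codimensions. Rizzo proved that the two sequences have the same exponent when $A$ is associative and finite dimensional.

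We remove both hypotheses. If some $c_m^L(A)$ is finite, then the two sequences have the same upper exponent and the same lower exponent, and $c_n^L(A)\le e^{o(n)}c_n(A)$ as soon as $c_n(A)$ is exponentially bounded. This gives the differential form of Amitsur's conjecture for associative PI-algebras with finite differential codimensions and for all finite dimensional Lie, Jordan and alternative algebras. For associative PI-algebras with $c_1^L(A)<\infty$ we replace $e^{o(n)}$ by a polynomial, and we show that this cannot be done in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $F$ of characteristic zero. The multilinear polynomials of degree $n$ define a finite dimensional space of functions on $A$, whose dimension $c_n(A)$ is the $n$th codimension of $A$. Regev \cite{Regev} bounded this sequence exponentially for associative PI-algebras. For such algebras Giambruno and Zaicev \cite{GZ} proved Amitsur's conjecture that $\exp(A)=\lim\sqrt[n]{c_n(A)}$ exists and is an integer. The same holds for finite dimensional Lie algebras \cite{Zaicev} and for finite dimensional Jordan and alternative algebras \cite{GSZ}. For a general algebra one considers the upper and lower limits $\overline{\exp}(A)$ and $\underline{\exp}(A)$, which may be fractional or infinite.

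If a Lie algebra $L$ acts on $A$ by derivations, the variables may also be differentiated. This leads to the differential codimensions $c_n^L(A)\geq c_n(A)$ and to the corresponding exponents $\overline{\exp}^L(A)$, $\underline{\exp}^L(A)$ and $\exp^L(A)$. Gordienko and Kochetov \cite{GK} formulated the analogue of Amitsur's conjecture for associative and Lie algebras with derivations, and Gordienko \cite{Gordienko} proved it for finite dimensional associative algebras. For these algebras the equality $\exp^L(A)=\exp(A)$ was conjectured in \cite{GK} and proved there for $L$ finite dimensional and semisimple. Rizzo \cite{Rizzo} proved it for every $L$; see \cite{LR} for a recent account and an application.

Less is known for other algebras. For a finite dimensional Lie algebra $A$, Gordienko \cite{GordienkoLie} obtained the equality in the presence of suitable $L$-invariant decompositions, for instance for $L$ finite dimensional and semisimple. He also proved that $\exp^L(A)$ exists for every $L$ if the solvable radical of $A$ is nilpotent. In infinite dimension there are computations for particular algebras, such as the Grassmann algebra \cite{RizzoG}. Karasik's theorem \cite{Karasik} on the exponent of PI-algebras with a Hopf action concerns semisimple Hopf algebras, and so does not cover derivations. The general theorems just quoted rest on the structure theory of the class considered, but the question makes sense for every algebra.

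\begin{problem}
Do derivations ever change the exponential rate of growth of the codimensions of an algebra, as long as these remain finite?
\end{problem}

We prove that they never do. Let $A$ be any algebra, of any dimension and not necessarily associative, such that $c_m^L(A)<\infty$ for some $m$. Theorem \ref{main} states that
$$
\overline{\exp}^L(A)=\overline{\exp}(A)\quad\text{and}\quad\underline{\exp}^L(A)=\underline{\exp}(A),
$$
and that $c_n^L(A)\le e^{o(n)}c_n(A)$ if $c_n(A)$ is exponentially bounded. The hypothesis only excludes the case in which all differential codimensions are infinite, as for $F[x]$ with $d/dx$. We deduce the differential Amitsur conjecture for the classes listed in the first paragraph, and analogous statements for torsion-free abelian gradings and for connected algebraic groups. We do not determine the best error term $o(n)$, but we show that it can be of order at least $n/\log n$. By contrast, for an associative PI-algebra with $c_1^L(A)<\infty$ we prove that $c_n^L(A)\le n^rc_n(A)$ for some $r$ and all $n\ge2$ (Theorem \ref{assoc}).

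The proof of Theorem \ref{main} uses no structure theory of algebras. By the Leibniz rule, the variables of a monomial can be cut into many small blocks on each of which a derivation acts almost trivially. We show that the dimension of an $S_n$-module generated by such vectors is essentially accounted for by flags in a fixed finite dimensional space. Borel's fixed point theorem allows us to take these flags invariant, and then they bound the differential codimensions as well.

\section{Preliminaries}

An \emph{algebra} is a vector space with a bilinear product over a field $F$ of characteristic zero. It is an \emph{$L$-algebra} if the Lie algebra $L$ acts on it by derivations. It is then a right module over the enveloping algebra $U(L)$, and we write the action as $a^u$. Logarithms are natural, and $[n]=\{1,\dots,n\}$.

Let $P_n(A)\subseteq\Hom(A^{\otimes n},A)$ be the span of the functions given by the multilinear monomials in $x_1,\dots,x_n$, with all orders and bracketings. Define $P_n^L(A)$ in the same way from the monomials in $x_1^{u_1},\dots,x_n^{u_n}$, $u_i\in U(L)$. Then
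$$
c_n(A)=\dim P_n(A),\qquad c_n^L(A)=\dim P_n^L(A).
$$
For associative and Lie algebras these are the usual codimensions. Note that $c_1^L(A)$ is the dimension of the image of $U(L)$ in $\End(A)$.

For $\delta\in L$ let $\delta_i$ be the operator on $P_n^L(A)$ that substitutes $x_i^\delta$ for $x_i$. For $B\subseteq[n]$ put $\delta_B=\sum_{i\in B}\delta_i$; we use the same notation for other families of operators indexed by $[n]$. The map $\delta\mapsto\delta_B$ extends to a left action $u\mapsto u_B$ of $U(L)$. The $n$ actions attached to singletons commute, are permuted by $S_n$, and generate $P_n^L(A)$ from $P_n(A)$.

An ordinary multilinear monomial $f$ is a rooted binary tree with set of leaves $[n]$. A \emph{cluster} is the set $B$ of leaves below a vertex, that is, the set of variables of a submonomial $g$. By the Leibniz rule, $u_Bf$ is obtained from $f$ by replacing $g$ with $g^u$.

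\begin{lemma}\label{finite}
Suppose that $c_m^L(A)<\infty$. Then $U(L)$ has an ideal $\mathcal I$ of finite codimension such that $u_Bf=0$ for all $u\in\mathcal I$, all ordinary multilinear monomials $f$ of degree $n\ge2m$ and all clusters $B$ of $f$. In particular $u_{\{i\}}P_n^L(A)=0$ for $u\in\mathcal I$ and $n\geq 2m$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ consist of the $u$ such that $u_{\{1\}},\dots,u_{\{m\}}$ and $u_{[m]}$ annihilate $P_m^L(A)$, and let $g$ be the submonomial corresponding to $B$. If $|B|\ge m$, then $g$ is a product of $m$ monomials, so $g^u=0$.

If $|B|<m$, replace $g$ by a variable $y$. The new monomial has degree at least $m$. Its smallest submonomial that contains $y$ and has degree at least $m$ is a product of two factors, and the factor containing $y$ has degree $m'<m$. Write the other factor as a product of $m-m'$ monomials. Then this submonomial is a product of $m$ monomials, one of which is $y$, so it vanishes when $y$ is replaced by $y^u$. The last assertion follows because $\mathcal I$ is a two-sided ideal.
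\end{proof}

We write $M_\lambda$ for the simple $S_n$-module attached to $\lambda\vdash n$, and $d_\lambda=\dim M_\lambda$. A \emph{constituent} of a module will always be a simple summand for the relevant symmetric group, or product of symmetric groups. We say that $M_\lambda$ lies in the \emph{$k$-hook} if $\lambda_{k+1}\le k$.

Let $E=E_0\oplus E_1$ be a finite dimensional superspace and $K(E)=GL(E_0)\times GL(E_1)$. Unless otherwise stated, $S_n$ acts on $E^{\otimes n}$ with the sign rule. If $\dim E_0=\dim E_1=k$ we write $E=F^{k|k}$. In this case $M_\lambda$ occurs in $E^{\otimes n}$ if and only if it lies in the $k$-hook \cite{BR}. A weight of $K(E)$ in $E^{\otimes n}$ is a tuple $\alpha$ of non-negative integers with sum $n$, and we put $\binom n\alpha=n!/\prod\alpha_i!$. For fixed $E$,
\begin{equation}\label{stirling}
\log\binom n\alpha=n\Ent(\alpha/n)+O(\log n),\qquad\text{where }\Ent(p)=-\sum p_i\log p_i .
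\end{equation}

\begin{lemma}\label{hook}
\
\begin{itemize}
\item[1)] Let $W$ be a vector space of dimension $h$ and let $M_\lambda$ lie in the $k$-hook. Then $W^{\otimes n}\otimes M_\lambda$ has length at most $(n+1)^{4h^2k^2}$, and its constituents lie in the $hk$-hook. They have at most $hk$ rows if $\lambda$ has at most $k$ rows.
\item[2)] Let $E=F^{k|k}$. If $M_\lambda$ occurs in the $K(E)$-isotypic component of $E^{\otimes n}$ of highest weight $\alpha$, then $\binom n\alpha\le n^{2k^2}d_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
1) The module embeds in $(W\otimes F^{k|k})^{\otimes n}$. The length of the latter is at most the dimension of its endomorphism algebra, which is the $n$th supersymmetric power of a space of dimension $4h^2k^2$. For the last assertion use $(W\otimes F^k)^{\otimes n}$.

2) Write $\alpha=(\mu,\nu)$. By Schur--Weyl duality the component is a multiple of $\Ind(M_\mu\otimes M_{\nu'})$. Hence $\lambda$ contains the union $\kappa$ of the diagrams $\mu$ and $\nu'$, and $d_\lambda\ge d_\kappa$. As $|\kappa|\ge n-k^2$, we have $n!\le n^{k^2}|\kappa|!$. The boxes of $\kappa$ in the $k\times k$ corner have hook length at most $n$. A box $(i,j)$ with $j>k$ has hook length at most $\mu_i-j+k$, so these boxes contribute at most $\prod\mu_i!$ to the product of the hook lengths. Likewise those with $i>k$ contribute at most $\prod\nu_j!$. Now apply the hook formula.
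\end{proof}

Finally, fix an integer $h\ge1$ and put
$$
D_n=F[t_1,\dots,t_n]/(t_1^h,\dots,t_n^h),\qquad \Lambda_n=D_n\rtimes S_n .
$$
For $T\subseteq[n]$ we denote by $S_T$, $D_T$ and $\Lambda_T$ the corresponding objects on the indices in $T$. If a superspace $E$ carries an even operator $t$ with $t^h=0$, then $E^{\otimes n}$ is a $\Lambda_n$-module, with $t_i$ acting on the $i$th factor.

\section{On tensors annihilated by nilpotent operators}

In this section $F=\C$. We bound the constituents of $\Lambda_nq$, for a vector $q$ annihilated by many operators $t_B$, in terms of the action of permutations alone.

We begin with tensor powers. The first step of the next proof is a form of the spectrum estimate of Keyl and Werner \cite{KW}. The second is an instance of the duality between entropy on moment polytopes \cite{CVZ} and entropy on supports, for which Sakabe, Do\u gan and Walter \cite{SDW} proved a general minimax formula; we give a direct proof of the case we need. The use of a destabilizing flag that is invariant under the symmetries of a tensor goes back to Kempf \cite{Kempf}.

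\begin{lemma}\label{flag}
Let $E$ be a superspace with an even operator $t$ such that $t^h=0$, and let $I\subseteq E^{\otimes c}$ be a subspace with $t_{[c]}I=0$. Suppose that there are $a,H\ge0$ such that, for all $j\ge1$, every highest weight $\alpha$ of the $K(E)$-module generated by $I^{\otimes j}$ satisfies
\begin{equation}\label{small}
\binom{cj}{\alpha}\le(cj)^ae^{Hcj}.
\end{equation}
Then $I^{\otimes j}$ lies in a $\Lambda_{cj}$-submodule of $E^{\otimes cj}$ of dimension at most $e^{Hcj}$, which is spanned by tensor products of homogeneous vectors.
\end{lemma}

\begin{proof}
Assume $I\neq0$. The elements $e^{zt}\in K(E)$, $z\in\C$, fix $I$. Hence the smallest graded subspace $E'$ with $I\subseteq E'^{\otimes c}$ is $t$-stable, and we may assume that $E'=E$. Write $K=K(E)$ and fix a Hermitian product with $E_0\perp E_1$.

Let $\omega$ be the orthogonal projection onto $I$, divided by $\dim I$. For $g\in K$, acting diagonally, put
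$$
\Phi(g)=\tr(g\omega g^*),\qquad \omega_g=g\omega g^*/\Phi(g).
$$
Define an even operator $\rho_g$ on $E$ by $\tr(\rho_gY)=\frac1c\tr(\omega_gY_{[c]})$ for all even $Y\in\End(E)$. It is positive semidefinite of trace $1$. By the minimality of $E$, the operator $\rho_1$ is positive definite. We write $\Ent(\rho_g)$ for the entropy of the spectrum of $\rho_g$.

\smallskip
\emph{Step 1: $\Ent(\rho_g)\le H$ for all $g\in K$.} Given a homogeneous orthonormal basis, let $\Pi_\alpha$ be the orthogonal projection of $E^{\otimes cj}$ onto the weight space $\alpha$, and let $\Pi^+_\alpha\le\Pi_\alpha$ be the projection onto its highest weight vectors. By Schur's lemma the projection onto the isotypic component of the simple $K$-module $V_\alpha$ is $\dim V_\alpha\int u\Pi_\alpha^+u^{-1}du$, where the integral is over the unitary elements of $K$.

The operator $\omega_g^{\otimes j}$ has trace $1$ and is supported on components satisfying \eqref{small}. Both their number and the numbers $\dim V_\alpha$ are polynomially bounded in $j$. So for each $j$ there are an $\alpha$ satisfying \eqref{small} and a homogeneous orthonormal basis for which $\tr(\omega_g^{\otimes j}\Pi_\alpha)\ge j^{-O(1)}$.

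In this basis the diagonal of $\omega_g$ is a probability distribution on words of length $c$. Its mean weight is $cp$, where $p$ is the diagonal of $\rho_g$. The trace above is the probability that $j$ independent words have total weight $\alpha$. Hoeffding's inequality therefore gives $\|\alpha/cj-p\|=O(\sqrt{\log j/j})$. The diagonal of a Hermitian matrix is majorized by its spectrum, so by \eqref{stirling} and \eqref{small}
$$
\Ent(\rho_g)\le\Ent(p)=\Ent(\alpha/cj)+o(1)\le H+o(1)\qquad(j\to\infty).
$$

\emph{Step 2: construction of a flag.} Let $\Xi$ be the set of even Hermitian operators $\xi$ on $E$ with $\tr e^{-\xi}=1$. They are positive semidefinite, so the sublevel sets of $\tr(\rho_1\xi)$ on $\Xi$ are compact. For $\xi\in\Xi$ the function
$$
\phi_\xi(y)=\tfrac1c\log\Phi(e^{y\xi/2})=\tfrac1c\log\tr(\omega e^{y\xi_{[c]}})
$$
is convex, with $\phi_\xi(0)=0$ and $\phi_\xi'(y)=\tr(\rho_{e^{y\xi/2}}\,\xi)$. For $s>0$ consider the function
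$$
\Psi_s(g)=\tfrac1c\log\Phi(g)+s\log\tr\big((g^*g)^{-1/s}\big)
$$
on $K$. It is invariant under scalars and under left multiplication by unitary elements, so it takes all its values at the points $e^{s\xi/2}$, $\xi\in\Xi$. There it equals $\phi_\xi(s)\ge s\tr(\rho_1\xi)$. Hence $\Psi_s$ attains its minimum, at some $g=e^{s\xi/2}$ with $\xi\in\Xi$.

For $Y$ even and Hermitian, the derivative of $\Psi_s(e^{zY/2}g)$ at $z=0$ is $\tr(\rho_gY)-\tr(e^{-\xi}Y)$. Thus $\rho_g=e^{-\xi}$, and $\phi'_\xi(s)=\Ent(\rho_g)\le H$. By convexity, $\tr(\rho_1\xi)\le H$ and $\phi_\xi(y)\le Hy$ for $0\le y\le s$. Letting $s\to\infty$ and taking a limit point, we obtain $\xi\in\Xi$ with $\phi_\xi(y)\le Hy$ for all $y\ge0$. Therefore $I$ lies in the sum $Z$ of the eigenspaces of $\xi_{[c]}$ with eigenvalue at most $cH$.

\smallskip
\emph{Step 3: an invariant flag.} Let $v_1,v_2,\dots$ be a homogeneous eigenbasis of $\xi$, with eigenvalues $w_1,w_2,\dots$. Let $Q\subseteq K$ be the parabolic subgroup preserving all the subspaces $\langle v_i\mid w_i\le w\rangle$; it preserves $Z$. The set $\{gQ\mid I\subseteq gZ\}$ is non-empty and closed in the projective variety $K/Q$, and it is stable under the group $\{e^{zt}\}$. By Borel's fixed point theorem it contains a fixed point $gQ$.

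Give $gv_i$ the cost $w_i$. Then $t(gv_i)$ is a combination of basis vectors of cost at most $w_i$. So the words of length $cj$ in the $gv_i$ of total cost at most $Hcj$ span a $\Lambda_{cj}$-submodule, and it contains $I^{\otimes j}$. The number of these words is at most $e^{Hcj}(\sum_ie^{-w_i})^{cj}=e^{Hcj}$.
\end{proof}

To pass from tensor powers to general tensors we use the following Nullstellensatz.

\begin{theorem}[\cite{EH}]\label{EH}
For every ideal $J$ of a polynomial ring over $\C$ in finitely many variables there is an $r$ such that $J=\bigcap(J+\mathfrak m^{r+1})$, where $\mathfrak m$ runs over the maximal ideals containing $J$.
\end{theorem}

In the next lemma permutations act without signs.

\begin{lemma}\label{null}
Let $V$ be a finite dimensional vector space. Let $N_l\subseteq V^{\otimes l}$, $l\ge0$, be $S_l$-stable subspaces with $N_0=\C$ and $N_{l+1}\subseteq N_l\otimes V$. Then there is an $r$ such that, for all $l>r$,
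$$
N_l\subseteq\sum_I\sum_{\pi\in S_l}\pi\big(I^{\otimes(l-r)}\otimes V^{\otimes r}\big),
$$
where $I$ runs over the subspaces of $V$ with $I^{\otimes j}\subseteq N_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal C_l$ be the space of symmetric tensors in $\End(V)^{\otimes l}=\End(V^{\otimes l})$ whose image lies in $N_l$. Forms of degree $l$ on $\End(V)$ are dual to symmetric tensors, through $\langle f,x^{\otimes l}\rangle=f(x)$. Multiplication by a linear form is dual to contraction of the last factor, which maps $\mathcal C_{l+1}$ into $\mathcal C_l$. Hence $J=\bigoplus_l\mathcal C_l^\perp$ is an ideal. Its zeros are the $x$ such that $(xV)^{\otimes j}\subseteq N_j$ for all $j$. Take $r$ as in Theorem \ref{EH}.

Consider the symmetrizations of the tensors $x^{\otimes(l-i)}\otimes y^{\otimes i}$, where $i\le r$, $x$ is a zero of $J$ and $y\in\End(V)$. A form of degree $l$ orthogonal to all of them vanishes to order $r+1$ at every zero of $J$, and so lies in $\mathcal C_l^\perp$. Thus their span contains $\mathcal C_l$. In particular it contains an $S_l$-equivariant projection onto $N_l$, and we conclude by taking images.
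\end{proof}

\begin{proposition}\label{key}
Given $h,c\ge1$ and $H\ge0$, there is an $r$ with the following property. Let $[n]$ be partitioned into blocks of size $c$, and let $q$ be an element of a $\Lambda_n$-module such that
\begin{itemize}
\item[1)] $t_Bq=0$ for every block $B$;
\item[2)] for every union $T$ of blocks, the constituents of $\C S_Tq$ have dimension at most $e^{H|T|}$.
\end{itemize}
Then every constituent of $\Lambda_nq$ lies in the $r$-hook and has dimension at most $(n+1)^re^{Hn}$.
\end{proposition}

\begin{proof}
By the hook formula $d_{(k^k)}\ge(k/2e)^{k^2}$, so we may fix $k$ with $d_{(k^k)}>e^{Hck^2}$. Suppose that the diagram of a constituent of $\C S_nq$ contains $(k^k)$. Then $M_{(k^k)}$ occurs in $\C S_{T'}q$ for some set $T'$ of size $k^2$. This set lies in a union of blocks of size at most $ck^2$, contradicting 2). So the constituents of $\C S_nq$ lie in the $k$-hook. Since $\Lambda_nq$ is a quotient of $D_n\otimes\C S_nq$, its constituents lie in the $hk$-hook, by Lemma \ref{hook}.

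Put $E'=\C^{hk|hk}$ and $E=\Hom(D_1,E')$, with $t$ acting through $D_1$. The $S_n$-homomorphisms $\psi\colon\Lambda_nq\to E'^{\otimes n}$ separate points. Each of them gives a $\Lambda_n$-homomorphism
$$
\Lambda_nq\to\Hom(D_n,E'^{\otimes n})=E^{\otimes n},\qquad v\mapsto\big(d\mapsto\psi(dv)\big),
$$
and these separate points too. Conditions 1) and 2) pass to homomorphic images. Hence we may assume that $q\in E^{\otimes n}$, and also that the blocks are consecutive intervals. Then $q\in V^{\otimes l}$, where $n=cl$ and $V$ is the kernel of $t_{[c]}$ on $E^{\otimes c}$.

Let $a=2(\dim E_0)^2$. Let $N_j$ consist of the $v\in V^{\otimes j}$ with the following property: whenever $K(E)$ acts on only $i\ge1$ of the $j$ factors of $(E^{\otimes c})^{\otimes j}$, all highest weights $\alpha$ of the module generated by $v$ satisfy $\binom{ci}\alpha\le(ci)^ae^{Hci}$. These subspaces depend only on $h,c,H$, and they satisfy the hypotheses of Lemma \ref{null}. Let $r_0$ be the integer given by that lemma.

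If $K(E)$ acts only on the positions in a union $T$ of blocks, then $E^{\otimes n}$ is a sum of copies of $E^{\otimes|T|}$ as a $K(E)\times S_T$-module. So condition 2) and part 2) of Lemma \ref{hook} show that $q\in N_l$.

We may assume that $l>r_0$. For each $I$ occurring in Lemma \ref{null}, Lemma \ref{flag} gives a $\Lambda_{n-cr_0}$-module $Y_I\supseteq I^{\otimes(l-r_0)}$. The space $\C S_n(Y_I\otimes E^{\otimes cr_0})$ is a $\Lambda_n$-submodule of dimension at most $(n\dim E)^{cr_0}e^{Hn}$. It is spanned by products of homogeneous vectors, so it is also stable under unsigned permutations. By Lemma \ref{null} the sum of these submodules contains $q$. Hence every constituent of $\Lambda_nq$ occurs in one of them.
\end{proof}

\section{Arbitrary algebras with derivations and their codimensions}

This section contains the main theorem. We derive it from two statements on $\Lambda_n$-modules. Call an element $q$ of such a module \emph{$b$-balanced} if $[n]$ has a partition into blocks of size at most $b$ such that $t_Bq=0$ for every block $B$. The partition may depend on $q$.

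\begin{proposition}\label{balanced}
Let $F=\C$. Given $h,b,C\ge1$ and $\varepsilon>0$, the following holds for all large $n$. If $P$ is an $S_n$-submodule of a $\Lambda_n$-module $M$, is spanned by $b$-balanced vectors and has dimension at most $C^n$, then $\dim D_nP\le e^{\varepsilon n}\dim P$.
\end{proposition}

\begin{proof}
We claim that if $P\ne0$ and $n$ is large in terms of $h,b,C,\varepsilon$, then $P$ has a non-zero subspace $X$ with
\begin{equation}\label{oneX}
\dim D_nX\le e^{\varepsilon n}\dim X.
\end{equation}

The proposition follows from the claim by the minimal ratio argument familiar from Harder--Narasimhan filtrations and from \cite{Petridis}. Let $\kappa$ be the minimum of $\dim D_nX/\dim X$ over the non-zero subspaces of $P$. The function $\dim D_nX-\kappa\dim X$ is non-negative and submodular, so its zeros are closed under sums. The largest zero $Y$ is a non-zero $S_n$-submodule satisfying \eqref{oneX}. The image of $P$ in $M/D_nY$ satisfies the hypotheses and has dimension at most $\dim P-\dim Y$, so we finish by induction on $\dim P$.

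To prove the claim, take a non-zero $b$-balanced $q\in P$ and put $c=b!$. By merging blocks of equal size we obtain disjoint blocks $B$ of size exactly $c$, with $t_Bq=0$, which cover all but at most $bc$ indices. Fix $\eta>0$ with $\eta(1+\log h)<\varepsilon$ and an integer $s\geq1$ with $s\eta^2\ge\log C$.

We modify $q$ in stages $j=s,s-1,\dots,0,-1$. At stage $j$ we repeat the following operation as long as possible. Choose a non-empty union $T$ of unused blocks such that the current vector has a non-zero $S_T$-isotypic component of some type $\lambda$ with $d_\lambda>e^{j\eta|T|}$. Replace the vector by this component, and declare the blocks of $T$ used. After stage $-1$ all blocks are used.

Let $T_j$ be the union of the sets used at stage $j$, let $q_j$ be the vector at the beginning of that stage, and let $q'\in P$, $q'\ne0$, be the final vector. Operators supported on disjoint sets commute, so $t_Bq_j=0$ for the blocks $B\subseteq T_j$. For $j<s$, stage $j+1$ has ended, and hence $q_j$ satisfies the hypotheses of Proposition \ref{key} on the set $T_j$, with $H=(j+1)\eta$.

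Let $\Gamma=\prod_jS_{T_j}$, and let $X=\bigotimes_jX_j$ be a simple submodule of $\C\Gamma q'$. It is also a quotient of $\C\Gamma q'$, so it contains a non-zero vector fixed by all the isotypic projections we have applied. Thus $\dim X_j$ is at least the product of the $d_\lambda$ chosen at stage $j$, which gives
\begin{equation}\label{lower}
\dim X_j\ge e^{j\eta|T_j|}.
\end{equation}
Since $\dim X_s\le C^n$, it follows that $|T_s|\le\eta n$.

Put $D'=\prod_{j<s}D_{T_j}$. For $j<s$ we have $D'X\subseteq\Lambda_{[n]\setminus T_j}\Lambda_{T_j}q_j$, and the latter is a sum of homomorphic images of $\Lambda_{T_j}q_j$. By Proposition \ref{key}, the $S_{T_j}$-constituents of $D'X$, among them $X_j$, lie in the $r$-hook and have dimension at most $(n+1)^re^{(j+1)\eta|T_j|}$. Here $r$ depends only on $h,c,s,\eta$.

Moreover, the $\Gamma$-module $D'X$ is a quotient of $X_s\otimes\bigotimes_{j<s}(D_{T_j}\otimes X_j)$. By Lemma \ref{hook} its length is polynomially bounded. With \eqref{lower} we obtain
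$$
\dim D_nX\le h^{|T_s|+bc}\dim D'X\le h^{\eta n+bc}(n+1)^{r'}e^{\eta n}\dim X,
$$
where $r'$ depends only on $h,c,s,\eta$. This proves \eqref{oneX} for large $n$.
\end{proof}

Call $q$ a \emph{tree vector} if there is a rooted binary tree with set of leaves $[n]$ such that $t_B^hq=0$ for all its clusters $B$.

\begin{proposition}\label{tree}
Given $h,C\ge1$ and $\varepsilon>0$, the following holds for all large $n$, over any field of characteristic zero. If $P$ is an $S_n$-submodule of a $\Lambda_n$-module, is spanned by tree vectors and has dimension at most $C^n$, then $\dim D_nP\le e^{\varepsilon n}\dim P$.
\end{proposition}

\begin{proof}
The finite dimensional module $D_nP$ and a basis of $P$ consisting of tree vectors are defined over a finitely generated field. This field embeds in $\C$, so we may assume that $F=\C$.

Fix $b\ge2$. We cut a tree as follows. Choose a minimal cluster containing at least $b$ unused leaves, and let these leaves form a block. By minimality there are fewer than $2b$ of them. Repeat as long as possible. The remaining leaves, if any, form a last block, for which we choose the cluster $[n]$. There are at most $n/b+1$ blocks. Since clusters are nested or disjoint, each chosen cluster is the union of its own block and of some earlier blocks. So the $t_B$ attached to the blocks and those attached to the chosen clusters span the same space.

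For a partition $\mathcal B$ of $[n]$, let $\mathfrak t_{\mathcal B}$ be the span of the $t_B$, $B\in\mathcal B$. Put $N=h(\lfloor n/b\rfloor+1)$. Call a pair $(q,\mathcal B)$ admissible if $q\in P$, the blocks of $\mathcal B$ have size at most $2b$, and $\mathfrak t_{\mathcal B}^Nq=0$. By the above, every tree vector of $P$ belongs to an admissible pair.

Let $P_j=\sum\mathfrak t_{\mathcal B}^jq$, summed over all admissible pairs. These spaces are $S_n$-stable, $P_0=P$ and $P_N=0$. Counting the monomials of degree at most $N$ in $t_1,\dots,t_n$, we find
$$
\sum_{j<N}\dim P_j\le\binom{n+N}{N}\dim P\le\big(e(b+1)\big)^N\dim P\le e^{\varepsilon n/2}\dim P,
$$
provided that $b$ is large in terms of $h$ and $\varepsilon$, and $n\ge b$. The image of $P_j$ in $D_nP_j/D_nP_{j+1}$ generates this module over $D_n$ and is spanned by $2b$-balanced vectors. By Proposition \ref{balanced}, with $Ce^{\varepsilon/2}$ in place of $C$, we get $\dim(D_nP_j/D_nP_{j+1})\le e^{\varepsilon n/2}\dim P_j$ for large $n$. Now sum over $j$.
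\end{proof}

We can now solve the problem stated in the introduction.

\begin{theorem}\label{main}
Let $L$ be a Lie algebra over a field of characteristic zero. Let $A$ be an $L$-algebra, not necessarily associative or finite dimensional, such that $c_m^L(A)<\infty$ for some $m$. Then for all $C\ge1$ and $\varepsilon>0$ there is an $n_0$ such that
\begin{equation}\label{ratio}
c_n(A)\le c_n^L(A)\le e^{\varepsilon n}c_n(A)
\end{equation}
whenever $n\ge n_0$ and $c_n(A)\le C^n$. Consequently, in $[0,\infty]$,
$$
\overline{\exp}^L(A)=\overline{\exp}(A)\quad\text{and}\quad\underline{\exp}^L(A)=\underline{\exp}(A).
$$
\end{theorem}

\begin{proof}
Let $\mathcal I$ be as in Lemma \ref{finite}, and let $\delta^{(1)},\dots,\delta^{(p)}$ span $L$ modulo $L\cap\mathcal I$. Choose $h\ge1$ and monic polynomials $\chi_a$ of degree $h$ with $\chi_a(\delta^{(a)})\in\mathcal I$. For $n\ge2m$, filter $P_n^L(A)$ by
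$$
M^{(0)}=P_n(A),\qquad M^{(j+1)}=M^{(j)}+\sum_{i\in[n],\ \delta\in L}\delta_iM^{(j)},
$$
and let $M$ be the associated graded $S_n$-module. Then $\dim M=c_n^L(A)$.

The operators $\delta^{(a)}_i$ induce operators $t_i^{(a)}$ of degree $1$ on $M$. These commute, because a commutator of two operators $\delta_i$, $\delta'_{i'}$ raises the filtration by at most $1$. By Lemma \ref{finite} they generate $M$ from $P_n(A)$. Taking the leading terms of the $\chi_a$ in the same lemma, we also get
$$
(t_i^{(a)})^h=0\ \text{ on }M,\qquad (t_B^{(a)})^hf=0
$$
for every ordinary monomial $f$ and every cluster $B$ of $f$.

Put $Q_0=P_n(A)$ and $Q_a=F[t_1^{(a)},\dots,t_n^{(a)}]Q_{a-1}$, so that $Q_p=M$. Each $Q_{a-1}$ is $S_n$-stable and has dimension at most $(Ch^p)^n$. It is spanned by images of ordinary monomials under operators commuting with the $t_i^{(a)}$, and these images are tree vectors for $t_1^{(a)},\dots,t_n^{(a)}$. Proposition \ref{tree} gives $\dim Q_a\le e^{\varepsilon n/p}\dim Q_{a-1}$ for large $n$, and \eqref{ratio} follows.

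If $\overline{\exp}(A)$ is finite, apply \eqref{ratio} with $C=\overline{\exp}(A)+1$. If $\underline{\exp}(A)$ is finite, apply it with $C=\underline{\exp}(A)+1$ along a subsequence realizing the lower limit. If an exponent of $A$ is infinite, the corresponding equality follows from $c_n(A)\le c_n^L(A)$.
\end{proof}

Together with \cite{GZ,Zaicev,GSZ}, the theorem gives the differential form of Amitsur's conjecture.

\begin{corollary}
Let $L$ be any Lie algebra. Let the $L$-algebra $A$ be either an associative PI-algebra with some $c_m^L(A)$ finite, or a finite dimensional Lie, Jordan or alternative algebra. Then $\exp^L(A)$ exists, is an integer and equals $\exp(A)$.
\end{corollary}

Graded codimensions and $G$-codimensions are defined like $c_n^L(A)$, with the projections onto the homogeneous components, or the elements of $G$, in place of the elements of $U(L)$.

\begin{corollary}\label{graded}
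The conclusions of Theorem \ref{main} also hold for
\begin{itemize}
\item[1)] the graded codimensions of any algebra graded, with finite support, by a torsion-free abelian group;
\item[2)] the $G$-codimensions of any finite dimensional algebra over an algebraically closed field of characteristic zero, where $G$ is a connected affine algebraic group acting rationally by automorphisms.
\end{itemize}
\end{corollary}

\begin{proof}
In 1), the group generated by the support has a homomorphism to $\mathbb Z$ that is injective on the support. Multiplication by the resulting degree is a derivation, and it generates the same subalgebra of $\End(A)$ as the projections. In 2), the group and its Lie algebra generate the same unital subalgebra of $\End(A)$; compare \cite[Lemma 5]{GK}.
\end{proof}

We close the section with examples that mark the limits of Theorem \ref{main}. On a $\mathbb Z$-graded algebra we let a one-dimensional $L$ act by the degree derivation. We use letters $y_{i,d}$ of degree $d$, where $i\geq1$ and $d\in\{-1,0,1\}$.

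\begin{remark}
The theorem fails in characteristic $p$: for $A=F[x]/(x^p-1)$ with the derivation $x\,d/dx$ we have $c_n(A)=1$ and $c_n^L(A)=p^n$.

The condition $c_n(A)\le C^n$ cannot be dropped from \eqref{ratio}. Let $A$ be the free associative algebra on the $y_{i,d}$ modulo the ideal generated by the words of degree outside $\{-1,0,1\}$. A word survives exactly when the degrees of its initial subwords all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. So $c_n(A)=n!$ and $c_n^L(A)=(2^{n+1}-1)\,n!$.
\end{remark}

\begin{remark}\label{sharp}
The factor $e^{\varepsilon n}$ in \eqref{ratio} cannot be replaced by a polynomial, nor even by $e^{o(n/\log n)}$. Let $\Omega=\{o_1<o_2<\cdots\}$, where $o_1=1$ and $o_{i+1}-o_i=\lceil\log(i+1)\rceil$. Then $k=|\Omega\cap[n]|\sim n/\log n$. Each set $(\Omega-l)\cap[n]$, $l\ge0$, has at most $k$ elements, since the gaps do not decrease. There are at most $(n+1)^3$ such sets, because one with two or more elements is determined by its first element, its first gap and the number of occurrences of that gap.

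Add a letter $z$ of degree $0$. Let $A$ have as a basis the letters and the symbols $\langle a_1\cdots a_l\rangle$, $l\ge0$, where the $a_j$ are letters, $a_j=z$ exactly when $j\notin\Omega$, and all initial subwords have degree $0$ or $1$. Put $\langle a_1\cdots a_l\rangle a=\langle a_1\cdots a_la\rangle$ if $a$ is a letter and the right side is a basis symbol. All other products of basis elements are zero.

Only left-normed monomials are non-zero on $A$. Under a substitution of one symbol of length $l$ and $n$ letters, the value of $x_{\sigma(0)}x_{\sigma(1)}\cdots x_{\sigma(n)}$ depends only on the restriction of $\sigma$ to $\{0\}\cup((\Omega-l)\cap[n])$. For $l=0$, the different restrictions and the $2^k$ admissible sequences of degrees give linearly independent graded monomials. Hence
$$
c_{n+1}(A)\le(n+1)^3\frac{(n+1)!}{(n-k)!}\le e^{n+o(n)},\qquad c_{n+1}^L(A)\ge2^k\frac{(n+1)!}{(n-k)!}\ge\frac{2^k}{(n+1)^3}\,c_{n+1}(A).
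$$
\end{remark}

\section{Associative PI-algebras with derivations}

In this section algebras are associative, and we show that the phenomenon of Remark \ref{sharp} does not occur for them. The argument is independent of Sections 3 and 4. We denote by $G(B)$ the Grassmann envelope of a superalgebra $B$. We need the following classical results; see \cite{GZbook}, and also \cite{AKK} for 2).

\begin{theorem}\label{classical}
Let $A$ be a non-nilpotent PI-algebra.
\begin{itemize}
\item[1)] The constituents of the $P_n(A)$ lie in a fixed hook, the length of $P_n(A)$ is polynomially bounded, and $c_n(A)\ge n^{-r}\exp(A)^n$ for some $r$ and all $n\ge2$.
\item[2)] If $A$ is finitely generated, then these constituents have a bounded number of rows. Moreover, there are finitely many words in the generators such that $A$ is spanned by the products of a bounded number of their powers.
\item[3)] Let $B=B_1\oplus\dots\oplus B_l+J$ be a finite dimensional superalgebra over an algebraically closed field, where the $B_i$ are simple superalgebras and $J$ is the radical. Then $\exp(G(B))$ is the maximum of $\dim(B_{i_1}\oplus\dots\oplus B_{i_p})$ over the distinct indices with $B_{i_1}J\cdots JB_{i_p}\ne0$.
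\end{itemize}
\end{theorem}

An \emph{$L$-superalgebra} is a superalgebra on which $L$ acts by even derivations. Let $R$ be a non-nilpotent finitely generated PI $L$-superalgebra. Suppose that $L$ and the parity automorphism generate a finite dimensional subalgebra $W$ of $\End(R)$. A \emph{$W$-polynomial} is a polynomial in variables $x^w$, $w\in W$. Let $P_n^W(R)$ be the space of functions on $R$ given by the multilinear ones of degree $n$.

This module is a quotient of $W^{\otimes n}\otimes P_n(R)$. By Theorem \ref{classical} and Lemma \ref{hook}, its length is polynomially bounded and its constituents have a bounded number of rows. So there is a largest integer $\tau=\tau(R)\ge1$ such that $R$ has multilinear $W$-non-identities alternating on arbitrarily many disjoint sets of $\tau$ variables. The constituents have a bounded number of boxes below row $\tau$, whence
\begin{equation}\label{upper}
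\dim P_n^W(R)\le n^r\tau^n\qquad\text{for some $r$ and all }n\ge2.
\end{equation}

The next lemma adapts the Razmyslov--Zubrilin method \cite{Zubrilin}, as used in the proof of Kemer's representability theorem \cite{AKK}. We do not need representability itself.

\begin{lemma}\label{model}
There is a finite dimensional $L$-superalgebra $B$, over an algebraically closed extension of $F$, that satisfies the multilinear $W$-identities of $R$ and has multilinear $W$-non-identities alternating on arbitrarily many disjoint $\tau$-sets.
\end{lemma}

\begin{proof}
Let $s\ge0$ be maximal such that $R$ has non-identities alternating on arbitrarily many $\tau$-sets and on $s$ further $(\tau+1)$-sets, all disjoint. Choose $\mu$ such that every $W$-polynomial alternating on $\mu$ sets of size $\tau$ and $s+1$ sets of size $\tau+1$ is an identity. Let $X$ be a disjoint union of $\mu+2$ sets $X_1,X_2,\dots$ of $\tau$ variables and of $s$ sets of $\tau+1$ variables. Let $Y$ be a set of further variables, in bijection with a finite generating set of $R$.

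Let $\mathcal F$ be the $L$-superalgebra of $W$-polynomials in $X\cup Y$ modulo the identities of $R$. Let $\mathcal M\subseteq\mathcal F$ consist of the elements that are multilinear in $X$ and alternating on each of its sets. For $a\in\mathcal F$ involving only $Y$, define operators $\theta_j(a)$ on $\mathcal M$ by
$$
\sum_{j=0}^\tau\zeta^j\theta_j(a)f=f|_{x\mapsto\zeta x-ax\ (x\in X_1)},
$$
where $\zeta$ is a scalar indeterminate. Thus $\theta_\tau(a)=1$.

We first show that these operators commute. For $f\in\mathcal M$ and a $\tau$-subset $T\subseteq X_1\cup X_2$ put $f_T=\sgn(\sigma)\sigma f$, where $\sigma$ permutes $X_1\cup X_2$ and $\sigma X_1=T$. By the choice of $\mu$, we have $\sum_{T\subseteq T'}f_T=0$ if $|T'|=\tau+1$, and hence whenever $|T'|>\tau$. By inclusion and exclusion,
$$
f=f_{X_1}=\sum_{Z\subseteq X_1}(-1)^{|Z|}\sum_{T\cap Z=\emptyset}f_T=(-1)^\tau f_{X_2}.
$$
So interchanging $X_1$ and $X_2$ fixes $\mathcal M$ pointwise. Therefore $\theta_j(a)$ may equally be computed on $X_2$, and commutativity follows.

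Next let $f$ be a polynomial of the same kind which is also linear in a new variable $z$, and put $f_j=f|_{z\mapsto a^jz}$. Alternation on $X_1\cup\{z\}$ gives $f_j=\sum_{x\in X_1}f_j|_{x\leftrightarrow z}$. Apply $\theta_j(a)$ to this equality and sum over $0\le j\le\tau$. For each $x$ the terms on the right telescope, since the place of $z$ is now occupied by $\zeta a^jx-a^{j+1}x$ and the other $\tau-1$ variables of $X_1$ contribute degree at most $\tau-1$ in $\zeta$. Hence
\begin{equation}\label{CH}
\sum_{j=0}^\tau\theta_j(a)f_j=0.
\end{equation}

Apply part 2) of Theorem \ref{classical} to $\mathcal F$, and let $a_1,a_2,\dots$ be those of the resulting words that involve only $Y$. Let $O$ be the polynomial ring in indeterminates $\vartheta_{ij}$, $0\le j<\tau$. Let $\bar B$ be the quotient of the $O$-algebra $O\otimes\mathcal F$ by the $W$-stable ideal generated by the monomials of degree at least $2$ in some variable of $X$ and by the elements
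$$
e_i=a_i^{\tau+1}+\sum_{j<\tau}\vartheta_{ij}a_i^{j+1}.
$$
Then $\bar B$ is a finite $O$-module.

Let $\Alt\colon\mathcal F\to\mathcal M$ be the projection that takes the component multilinear in $X$ and alternates it. Extend it $O$-linearly, with $\vartheta_{ij}$ acting on $\mathcal M$ as $\theta_j(a_i)$. The extension kills the monomials with a repeated variable of $X$. It also kills $ue_i^wv$ for all $w\in W$ and all possibly empty monomials $u,v$: apply \eqref{CH} to $\Alt(uz^wv)$ and $a=a_i$, and then put $z=a_i$. So $\mathcal M$ embeds in $\bar B$.

Consider a multilinear non-identity of $R$ that alternates on the sets of $X$ and on any number of further $\tau$-sets. It gives a non-zero element of $\mathcal M$ when its variables outside $X$ are replaced by suitable polynomials in $Y$. Hence it is a non-identity of $\bar B$.

By primary decomposition, $\bar B$ embeds in a finite product of algebras $\bar B\otimes_O(O_{\mathfrak p}/\mathfrak p^NO_{\mathfrak p})$, with $\mathfrak p$ prime. One of the factors has non-identities with arbitrarily many alternating $\tau$-sets. It is finite dimensional over the field generated over $F$ by a lift of a transcendence basis of the residue field. Extending scalars to the algebraic closure gives $B$.
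\end{proof}

\begin{theorem}\label{assoc}
Let $A$ be an associative PI-algebra over a field of characteristic zero, on which a Lie algebra $L$ acts by derivations with $c_1^L(A)<\infty$. Then there is an $r$ such that
$$
c_n(A)\le c_n^L(A)\le n^rc_n(A)\qquad\text{for all }n\ge2.
$$
\end{theorem}

\begin{proof}
All $c_n^L(A)$ are finite, and $c_n(A)=0$ implies $c_n^L(A)=0$. So we may assume that $A$ is not nilpotent. The module $P_n^L(A)$ is a quotient of $P_1^L(A)^{\otimes n}\otimes P_n(A)$. By Theorem \ref{classical} and Lemma \ref{hook}, its constituents lie in the $k$-hook for some fixed $k$. Let $E=F^{k|k}$ and, following Kemer, consider the sum of coinvariants
$$
R=\bigoplus_{n\ge1}\big(E^{\otimes n}\otimes P_n^L(A)\big)_{S_n}.
$$
This is the free object on $E$ among the $L$-superalgebras whose Grassmann envelope satisfies the differential identities of $A$. It is generated by its component of degree $1$, which is finite dimensional. The action of $U(L)$ on $R$ factors through its image in $\End(A)$, so $W$ is finite dimensional.

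The value of $f\in P_n^L(A)$ at elements $g_i\otimes v_i$ of $G(R)$, with $v_i\in E$ homogeneous, is $\pm g_1\cdots g_n$ tensored with the class of $v_1\otimes\dots\otimes v_n\otimes f$. Since every constituent of $P_n^L(A)$ occurs in $E^{\otimes n}$, no non-zero $f$ vanishes on $G(R)$. Once the parities of the variables are fixed, passing between $R$ and $G(R)$ only changes the signs of the monomials. Hence $c_n^L(A)\le\dim P_n^W(R)$, and also $c_n(R)\le2^nc_n(A)$, so that $R$ is a PI-algebra. By \eqref{upper} and part 1) of Theorem \ref{classical}, it remains to prove that $\tau=\tau(R)\le\exp(A)$.

Let $B=B_1\oplus\dots\oplus B_l+J$ be given by Lemma \ref{model}, with $J^N=0$. Take a multilinear non-identity of $B$ alternating on $N$ disjoint $\tau$-sets, and a non-zero evaluation on a basis adapted to this decomposition. The radical is graded and stable under derivations, so fewer than $N$ variables take values in $J$. Hence one of the $\tau$-sets is evaluated on distinct semisimple basis elements. The components $B_{i_1},\dots,B_{i_p}$ to which they belong have total dimension at least $\tau$.

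We now remove the derivations by the Leibniz rule, as in \cite[Lemma 3.3]{Rizzo}. The ideal generated by $B_i$ is graded and equal to its square, so it is $W$-stable. Thus the product of the ideals generated by $B_{i_1},\dots,B_{i_p}$, in a suitable order, is non-zero. As $B_iB_j=0$ for $i\ne j$, this gives $B_{i_1}J\cdots JB_{i_p}\ne0$ in that order. By part 3) of Theorem \ref{classical}, $\tau\le\exp(G(B))$. Finally, $G(B)$ satisfies the multilinear identities of $A$, so $\exp(G(B))\le\exp(A)$.
\end{proof}

The following consequence was known in finite dimension \cite{Gordienko,RSV}.

\begin{corollary}
Let $A$ be an associative PI-algebra with derivations such that $c_1^L(A)<\infty$. Then $c_n^L(A)$ is polynomially bounded if and only if $c_n(A)$ is, and otherwise $\exp^L(A)\ge2$. In particular, the differential codimensions of $A$ cannot have intermediate growth.
\end{corollary}

\begin{thebibliography}{99}

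\bibitem{AKK} E. Aljadeff, A. Kanel-Belov, Y. Karasik, {\em Kemer's theorem for affine PI algebras over a field of characteristic zero}, J. Pure Appl. Algebra {\bf 220} (2016), 2771--2808.

\bibitem{BR} A. Berele, A. Regev, {\em Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. {\bf 64} (1987), 118--175.

\bibitem{CVZ} M. Christandl, P. Vrana, J. Zuiddam, {\em Universal points in the asymptotic spectrum of tensors}, J. Amer. Math. Soc. {\bf 36} (2023), 31--79.

\bibitem{EH} D. Eisenbud, M. Hochster, {\em A Nullstellensatz with nilpotents and Zariski's main lemma on holomorphic functions}, J. Algebra {\bf 58} (1979), 157--161.

\bibitem{GSZ} A. Giambruno, I. Shestakov, M. Zaicev, {\em Finite-dimensional non-associative algebras and codimension growth}, Adv. in Appl. Math. {\bf 47} (2011), 125--139.

\bibitem{GZ} A. Giambruno, M. Zaicev, {\em Exponential codimension growth of PI algebras: an exact estimate}, Adv. Math. {\bf 142} (1999), 221--243.

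\bibitem{GZbook} A. Giambruno, M. Zaicev, Polynomial identities and asymptotic methods, Math. Surveys Monogr. {\bf 122}, AMS, Providence, RI, 2005.

\bibitem{Gordienko} A.S. Gordienko, {\em Asymptotics of $H$-identities for associative algebras with an $H$-invariant radical}, J. Algebra {\bf 393} (2013), 92--101.

\bibitem{GordienkoLie} A.S. Gordienko, {\em On a formula for the PI-exponent of Lie algebras}, arXiv:1211.1272.

\bibitem{GK} A.S. Gordienko, M.V. Kochetov, {\em Derivations, gradings, actions of algebraic groups, and codimension growth of polynomial identities}, Algebr. Represent. Theory {\bf 17} (2014), 539--563.

\bibitem{Karasik} Y. Karasik, {\em Kemer's theory for $H$-module algebras with application to the PI exponent}, J. Algebra {\bf 457} (2016), 194--227.

\bibitem{Kempf} G.R. Kempf, {\em Instability in invariant theory}, Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem{KW} M. Keyl, R.F. Werner, {\em Estimating the spectrum of a density operator}, Phys. Rev. A {\bf 64} (2001), 052311.

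\bibitem{LR} D. La Mattina, C. Rizzo, {\em Differential varieties of upper triangular matrices}, arXiv:2608.11032.

\bibitem{Petridis} G. Petridis, {\em New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica {\bf 32} (2012), 721--733.

\bibitem{Regev} A. Regev, {\em Existence of identities in $A\otimes B$}, Israel J. Math. {\bf 11} (1972), 131--152.

\bibitem{RizzoG} C. Rizzo, {\em The Grassmann algebra and its differential identities}, Algebr. Represent. Theory {\bf 23} (2020), 125--134.

\bibitem{Rizzo} C. Rizzo, {\em Differential codimensions and exponential growth}, arXiv:2212.05850.

\bibitem{RSV} C. Rizzo, R.B. dos Santos, A.C. Vieira, {\em Differential identities and polynomial growth of the codimensions}, Algebr. Represent. Theory (2022), doi:10.1007/s10468-022-10163-0.

\bibitem{SDW} K. Sakabe, M.L. Do\u gan, M. Walter, {\em Strassen's support functionals coincide with the quantum functionals}, arXiv:2601.21553.

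\bibitem{Zaicev} M.V. Zaicev, {\em Integrality of exponents of codimension growth of finite-dimensional Lie algebras}, Izv. Math. {\bf 66} (2002), 463--487.

\bibitem{Zubrilin} K.A. Zubrilin, {\em Algebras satisfying Capelli identities}, Sb. Math. {\bf 186} (1995), 359--370.

\end{thebibliography}
\end{document}
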